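\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\RE}{Re}
\def \EE {\mathbb{E}}
\def \PP {\mathbb{P}}
\def \RR {\mathbb{R}}
\def \ZZ {\mathbb{Z}}
\def \cZ {\mathcal{Z}}
\def \cE {\mathcal{E}}
\def \ee {\mathbf{e}}
\def \eps {\varepsilon}
\def \hY {\widehat{Y}}
\def \hkappa {\widehat{\kappa}}

\title{On exit time and loop erasure of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\footnotetext{\noindent
\emph{2020 Mathematics Subject Classification:} 60G51, 60G52, 60G17 \\
\emph{Key words and phrases:} L\'evy process, stable process, exit time, path decomposition}

\begin{abstract}
For every real L\'evy process that hits points and is not compound Poisson, the times not covered
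by an upward loop of the path form the range of a subordinator with an explicit Laplace exponent
$\Phi$. We prove this and show that the subordinator is independent of the loop-erased process.
Hence the Laplace transform of the exit time $\tau=\tau_{(0,\infty)}$ at $\Phi^{-1}(t)$ is the Laplace
transform of the exit time of the loop-erased process. This turns an identity in law of Graczyk
and Jakubowski for strictly stable processes into an almost sure identity that needs no scaling.
We prove that $\Phi$ is optimal and that hitting points is necessary. For strictly stable
processes we also find explicit joint laws and show that, for the law of $\tau$ alone, the argument
$t^\alpha$ can be improved to $t^{1+\alpha\rho}$.
\end{abstract}

\section{Introduction}
Let $(X_t,\PP^x)$ be a L\'evy process in $\RR$ with $\EE^0e^{iuX_t}=e^{-t\Psi(u)}$. We always assume
that it is not a compound Poisson process. For a starting point $x>0$ let
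$$
\tau=\tau_{(0,\infty)}=\inf\{t\ge0\colon X_t\le0\}.
$$
We write $\kappa(q,\theta)$ and $\hkappa(q,\theta)$ for the Laplace exponents of the ascending and
descending ladder processes, with $\kappa(1,0)=\hkappa(1,0)=1$. Strictly $\alpha$-stable processes
are normalized by $\Psi(u)=|u|^\alpha e^{i\pi\alpha(1/2-\rho)\sgn u}$, where $\rho=\PP^0(X_1>0)$.

Graczyk and Jakubowski \cite[Theorem 3]{GJ}, extending a result of Simon \cite{Si}, proved that a
strictly stable process with negative jumps satisfies
\begin{equation}\label{eq:GJ}
\EE^1e^{-t^\alpha\tau}=\frac{\sin((1-\rho)\alpha\pi)}{\pi}\int_0^\infty e^{-tx}
\frac{x^{\alpha-1}\kappa(1,x)}{x^{2\alpha}+2x^\alpha\cos((1-\rho)\alpha\pi)+1}\,dx .
\end{equation}
For $\alpha>1$ this says that $\tau$ has the law of a $1/\alpha$-stable subordinator at an
independent time. The proof is analytic and does not relate either factor to the path of $X$.

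By scaling, (\ref{eq:GJ}) also expresses complete monotonicity in the starting point. That property
is known for processes with completely monotone jumps (Rogers \cite{Ro}, Kwa\'snicki \cite{Kw1}), and
it is used in the spectral formulas of \cite{KK,Kw2}. In the stable case Kuznetsov \cite{Ku} found the
Mellin transform of $\tau$, and Letemplier and Simon \cite{LS} derived many further factorizations in
law. All these results depend on self-similarity or on a special form of the L\'evy measure.

We show here that the subordinator in (\ref{eq:GJ}) is present in the path, and that neither
assumption is needed. Call $[a,b]$, $0\le a<b$, a \emph{loop} of $X$ at level $y$ if
$$
X_{a-}=X_b=y\qquad\text{and}\qquad X_t\ge y\ \text{ for } t\in[a,b],
$$
where $X_{0-}=X_0$. Let $\cZ$ be the closed set of times that lie in no open interval $(a,b)$ with
$[a,b]$ a loop. Theorem \ref{thm:main} states that if $X$ hits points, then $\cZ$ is the closed range
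of a subordinator $\sigma$ with Laplace exponent
\begin{equation}\label{eq:Phi}
\Phi(q)=\int_0^q\frac{dp}{C(p)},
\end{equation}
where $C(p)$ is the $p$-capacity of a point. Moreover, $\sigma$ is independent of the whole
\emph{loop-erased process} $\xi_m=X_{\sigma_m}$, and $\tau=\sigma_M$ almost surely, where $M$ is the
exit time of $\xi$.

Theorem \ref{thm:opt} shows that this cannot be improved. It lists all subordinators that can be
split off from the exit times of $X$ and $-X$ independently of the exit position. They are exactly
those from which $\sigma$ is obtained by subordination, and only pure drifts remain when $X$ does not
hit points. In the last part we return to stable processes. Corollary \ref{cor:stable} identifies the
variable with the density in (\ref{eq:GJ}) as a normalized count of loops and gives its law
conditionally on the undershoots and the overshoot. Proposition \ref{prop:exp} raises the exponent
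$\alpha$ to $1+\alpha\rho$ when only the law of $\tau$ is considered.

Our starting point is the erasure of excursions from a lattice path. This idea is due to Duchon
\cite{Du}, who reduced generalized Dyck words to factor-free words, and Lemma \ref{lem:walk} adapts
it to an infinite random walk. We apply it to the successive visits of $X$ to $\delta\ZZ$, and most of
the work lies in letting $\delta\to0$. For Brownian motion with drift, Theorem \ref{thm:main} follows
from the path decomposition of Williams \cite{Wi}. For one-sided jumps it is close to the
decomposition at the infimum studied by Bertoin \cite{Be91}.

\section{Capacity of points and lattice loops}
In this section $X_0=0$ and we omit the superscript in $\PP^0$. For $q>0$ put
\begin{gather*}
U_q(dx)=\int_0^\infty e^{-qt}\PP(X_t\in dx)\,dt,\qquad T_x=\inf\{t\ge0\colon X_t=x\},\\
h_q(x)=\EE e^{-qT_x},\qquad C(q)=q\int_\RR h_q(x)\,dx .
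\end{gather*}
The measure $U_q$ has no atoms, so almost surely no jump starts or ends at a given level. We say that
$X$ \emph{hits points} if $h_1(x)>0$ for some $x\ne0$. By the theorems of Kesten \cite{Ke} and
Bretagnolle \cite{Br}, this is equivalent to $\int_\RR\RE(1+\Psi(u))^{-1}du<\infty$. It implies that
$0<C(q)<\infty$ and
\begin{equation}\label{eq:res}
U_q(dx)=\frac{h_q(x)}{C(q)}\,dx,
\end{equation}
and that one of the following two cases occurs (see also \cite[Chapters II and VI]{Be} and
\cite[Chapters 6 and 7]{Ky}).

\medskip
(H1) $X$ has unbounded variation. Then it enters both open half-lines immediately, $h_q$ is
continuous, and $1/C(q)=\frac1{2\pi}\int_\RR\RE(q+\Psi(u))^{-1}du$.

\medskip
(H2) $X$ has bounded variation and $X_t/t\to d\ne0$ a.s.\ as $t\to0$. If $d<0$, the probability
$\chi(y)$ that $X$ enters $(-\infty,-y]$ at the point $-y$ is continuous on $[0,\infty)$, with
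$\chi(0)=1$. If $d>0$, the running infimum $\underline X$ is a step process, and $X$ can enter
$(-\infty,-y]$, for a given $y>0$, only by a jump from strictly above $-y$ to strictly below $-y$.

\medskip
For the rest of this section $X$ hits points. We note three consequences. First,
\begin{equation}\label{eq:side}
h_q(x)\to1\quad\text{as $x\to0$ from at least one side,}
\end{equation}
and the left side may be taken if $0$ is regular for $(-\infty,0)$. Second, in case (H1) the resolvent
equation for the continuous densities at $0$ gives
\begin{equation}\label{eq:nodrift}
\frac{C(1)}{C(q)}=1-(q-1)\int_\RR h_1(-x)\,U_q(dx)\to0,\qquad q\to\infty .
\end{equation}
Third, almost surely
\begin{equation}\label{eq:noreturn}
\text{there is no $t>0$ such that $X\ge0$ on $(0,t)$ and $0\in\{X_{t-},X_t\}$.}
\end{equation}
This is clear when $X$ becomes negative immediately. When $d>0$ it follows from (H2) and the Markov
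property at rational times.

\medskip
Consider now a random walk $S$ on $\ZZ$ with $S_0=0$ and non-zero steps, and view its steps as the
letters of an infinite word. A finite word, possibly empty, is a \emph{loop} if its partial sums are
nonnegative and its total sum is $0$. A letter is \emph{free} if no block of consecutive letters
containing it is a loop. Let $k_1<k_2<\dots$ be the indices of the free letters, and let $k_0=0$.

\begin{lem}\label{lem:walk}
There are a.s.\ infinitely many free letters. The sequence $(k_j)$ has i.i.d.\ increments and is
independent of the sequence $(S_{k_j})$. With $G(s)=\sum_{k\ge0}s^k\PP(S_k=0)$ we have
\begin{equation}\label{eq:walk}
-\log\EE z^{k_1}=\int_z^1G(s)\,\frac{ds}{s},\qquad 0<z<1 .
\end{equation}
\end{lem}
\begin{proof}
Either $\liminf S_k=-\infty$ or $S_k\to\infty$. In the first case every step to a new strict minimum
is free. In the second case the $k$-th step is free whenever $S_{k-1}<\inf_{i\ge k}S_i$. So there are
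infinitely many free letters.

If two loops overlap and neither contains the other, then each has an endpoint inside the other. They
therefore have the same level, and their union is a loop. The union of two adjacent loops is a loop as
well. Hence the word of steps has the form $\ell_1r_1\ell_2r_2\dots$, where the $r_i$ are the free
letters and the $\ell_i$ are loops.

If $\ell$ is a loop, then a letter of $uv$ is free in $uv$ if and only if it is free in $u\ell v$.
Indeed, inserting $\ell$ into a loop gives a loop. Conversely, a loop of $u\ell v$ is either disjoint
from $\ell$, or its union with $\ell$ is a loop, which stays a loop when $\ell$ is deleted.

Let $p(\ell)$ be the product of the probabilities of the letters of $\ell$. By the last observation,
the probability that the decomposition begins with given $\ell_1,r_1,\dots,\ell_m,r_m$ equals
$$
p(\ell_1)\cdots p(\ell_m)\;\PP(\text{the first $m$ letters are $r_1,\dots,r_m$ and are free}).
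$$
Put $E(z)=\sum_\ell p(\ell)z^{|\ell|}$, the sum being over all loops. It follows that $E(1)<\infty$ and
that the $\ell_i$ are i.i.d.\ with law $p/E(1)$ and independent of $(r_i)$. This gives the second
assertion, since $k_j-k_{j-1}=1+|\ell_j|$ and $S_{k_j}=r_1+\dots+r_j$.

Letting $\theta\to\infty$ in the Spitzer--Baxter identity \cite[XVIII.3]{Fe}
$$
\sum_{k\ge0}z^k\EE[e^{-\theta S_k};S_1,\dots,S_k\ge0]
=\exp\sum_{k\ge1}\frac{z^k}{k}\EE[e^{-\theta S_k};S_k\ge0],
$$
we get $E(z)=\exp\sum_{k\ge1}z^k\PP(S_k=0)/k$. As $\EE z^{k_1}=zE(z)/E(1)$, (\ref{eq:walk}) follows.
\end{proof}

For $\delta>0$ let $R_0=0$ and
$$
R_{k+1}=\inf\{t>R_k\colon X_t\in\delta\ZZ\setminus\{X_{R_k}\}\},\qquad S_k=X_{R_k}.
$$
By (\ref{eq:side}), on one of the intervals $[0,2\delta]$, $[-2\delta,0]$ we have
$h_q\ge\omega_\delta$, where $\omega_\delta\to1$ as $\delta\to0$. Every translate of this interval
contains two lattice points. So, given the past at any time $t$, the waiting time $W$ for the next $R_k$
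satisfies $\EE e^{-qW}\ge\omega_\delta$. Thus for small $\delta$ all $R_k$ are finite and $S$ is a
random walk on $\delta\ZZ$. Moreover,
\begin{equation}\label{eq:mesh}
\max\{R_{k+1}-R_k\colon R_k\le t\}\to0\quad\text{in probability, for every } t .
\end{equation}
We apply Lemma \ref{lem:walk} to $S$ and put
$$
\eps=1-\EE e^{-R_1},\qquad \sigma^\delta_m=R_{k_{[m/\delta]}},\qquad
\tilde\sigma^\delta_m=\eps k_{[m/\delta]},\qquad \cZ_\delta=\{R_{k_j}\colon j\ge0\}.
$$
Call $[s,t]$ a \emph{$\delta$-loop} at level $z\in\delta\ZZ$ if $X_s=X_t=z$ and no lattice point below
$z$ is visited during $[s,t]$. In that case $(s,t]$ does not meet $\cZ_\delta$. Conversely, every gap
of $\cZ_\delta$ consists of a $\delta$-loop, possibly degenerate, followed by one step.

The gaps cannot be very long. Fix $t$. If $X_s\to\infty$, choose $T>t$ such that
$X>\sup_{[0,t]}X$ on $[T,\infty)$. Otherwise $\liminf X_s=-\infty$, and we choose $T$ such that
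$X<\inf_{[0,t]}X$ on some subinterval of $(t,T)$. In both cases $T$ is finite, does not depend on
$\delta$, and
\begin{equation}\label{eq:tight}
\cZ_\delta\cap(t,T+1]\ne\emptyset\quad\text{as soon as the mesh of $(R_k)$ on $[0,T]$ is small enough.}
\end{equation}

\begin{prop}\label{prop:law}
The function $\Phi$ in (\ref{eq:Phi}) is finite and is the Laplace exponent of a strictly increasing
subordinator. As $\delta\to0$, $\tilde\sigma^\delta$ converges in law to this subordinator in the
Skorokhod space, and $\sigma^\delta-\tilde\sigma^\delta\to0$ locally uniformly in probability.
\end{prop}
\begin{proof}
Consider a renewal sequence with generic step $\zeta$, and let $D$ be its first point after an
independent exponential time of rate $p$. Summing a geometric series gives
\begin{equation}\label{eq:renewal}
1-\EE e^{-qD}=\frac{1-\EE e^{-q\zeta}}{1-\EE e^{-(p+q)\zeta}} .
\end{equation}
For the sequence $(R_k)$ the left side tends to $q/(p+q)$, by (\ref{eq:mesh}). Hence
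$1-\EE e^{-qR_1}\sim q\eps$ for all $q>0$. Since $\eps\to0$, we get $\EE e^{-qR_{[t/\eps]}}\to e^{-qt}$,
and by monotonicity
\begin{equation}\label{eq:lln}
R_{[t/\eps]}\to t\quad\text{locally uniformly in probability.}
\end{equation}

The strong Markov property gives $h_q(x+y)\ge h_q(x)h_q(y)$. Comparing $h_q(k\delta)$ with the values
of $h_q$ on the two neighbouring intervals of length $\delta$, we obtain
$$
\omega_\delta\int_\RR h_q\le\delta\sum_{k\in\ZZ}h_q(k\delta)\le\omega_\delta^{-1}\int_\RR h_q .
$$
Let $\gamma_q=\sum_k\EE[e^{-qR_k};S_k=0]$. Splitting $\sum_k\EE e^{-qR_k}$ according to the value of
$S_k$ gives $(1-\EE e^{-qR_1})^{-1}=\gamma_q\sum_kh_q(k\delta)$. Therefore
$\gamma_q\sim\delta/(\eps C(q))$.

Let $\nu_j\le\infty$ be the index of the $j$-th return of $S$ to $0$, and put $R_\infty=\infty$. Then
$$
\EE e^{-qR_{\nu_j}}=(1-1/\gamma_q)^j,\qquad \EE e^{-q\eps\nu_j}=(1-1/G(e^{-q\eps}))^j .
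$$
The two expressions differ by at most $\EE\sup_k|e^{-qR_k}-e^{-q\eps k}|$, which tends to $0$ by
(\ref{eq:lln}). Take $j=1$ along sequences on which $\gamma_q$ is bounded, and $j=[\gamma_q]$ along
those on which $\gamma_q\to\infty$. In both cases $G(e^{-q\eps})\sim\gamma_q$. By (\ref{eq:walk}),
$$
\Phi_\delta(q):=-\frac1\delta\log\EE e^{-q\eps k_1}=\int_0^q\frac\eps\delta\,G(e^{-p\eps})\,dp .
$$
The integrand is monotone in $p$ and tends to $1/C(p)$, so
\begin{equation}\label{eq:incr}
\Phi_\delta(q')-\Phi_\delta(q)\to\int_q^{q'}\frac{dp}{C(p)},\qquad 0<q<q'.
\end{equation}

It remains to control small $q$. By (\ref{eq:mesh}), (\ref{eq:tight}) and (\ref{eq:lln}), the first
point of $(\eps k_j)$ after any fixed time is tight as $\delta\to0$. Hence (\ref{eq:renewal}) gives
$$
\eta(q):=\limsup_{\delta\to0}\frac{1-e^{-\delta\Phi_\delta(q)}}{1-e^{-\delta\Phi_\delta(1+q)}}\to0,
\qquad q\to0 .
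$$
The denominator exceeds the numerator by at most $\delta(\Phi_\delta(1+q)-\Phi_\delta(q))$. So for
small $q$
$$
\limsup_{\delta\to0}\Phi_\delta(q)\le\frac{\eta(q)}{1-\eta(q)}\int_q^{1+q}\frac{dp}{C(p)} .
$$
By Fatou's lemma $\Phi$ is finite. The right side then tends to $0$ with $q$, and (\ref{eq:incr})
yields $\Phi_\delta\to\Phi$. Skorokhod's theorem for sums of i.i.d.\ variables gives the convergence of
$\tilde\sigma^\delta$, and (\ref{eq:lln}) gives the assertion on $\sigma^\delta$. Finally,
$C(p)\le pC(1)$ for $p\ge1$. Thus $\Phi$ is unbounded and the limit is strictly increasing.
\end{proof}

Next we identify the limit on the original probability space. Closed sets carry the Fell topology:
$F_n\to F$ if each point of $F$ is a limit of points $t_n\in F_n$, and all cluster points of such
sequences lie in $F$.

\begin{prop}\label{prop:set}
$\cZ_\delta\to\cZ$ in probability. Almost surely, the closure of every gap of $\cZ$ is a loop.
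\end{prop}
\begin{proof}
We first show that limits of gaps are loops. Take a sequence $\delta\to0$ along which (\ref{eq:mesh})
holds a.s., and fix a path. Suppose that, along a subsequence, a gap $(a_\delta,b_\delta)$ of
$\cZ_\delta$ contains a fixed open interval. By (\ref{eq:tight}) we may assume that $a_\delta\to a$,
$b_\delta\to b<\infty$, and that the levels of the corresponding $\delta$-loops tend to some $y$. Then
$y\in\{X_{a-},X_a\}\cap\{X_{b-},X_b\}$. Also $X\ge y$ on $(a,b)$, because $X$ is right-continuous and
every open time interval eventually contains some $R_k$.

Property (\ref{eq:noreturn}) holds for the path after each jump, by the strong Markov property. It also
holds for the reversed path before each jump, by the compensation formula and duality. This excludes
$X_a=y\ne X_{a-}$ and $X_{b-}=y\ne X_b$, so $[a,b]$ is a loop. In particular, every point of $\cZ$ is a
limit of points of $\cZ_\delta$.

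For the converse, fix $r>0$ and an independent exponential time $\ee$ of rate $1$. Let $\cE$ be the
event that $[\ee,\ee+r]$ is contained in a loop. We claim that
\begin{equation}\label{eq:cover}
\PP(\cE\text{ holds and $[\ee,\ee+r]$ is contained in no $\delta$-loop})\to0 .
\end{equation}
We may assume that $\PP(\cE)>0$. Put $Y_t=X_{\ee+t}-X_\ee$ and $\hY_s=X_{(\ee-s)-}-X_\ee$. By duality,
after continuing $\hY$ beyond time $\ee$, the processes $Y$ and $\hY$ are copies of $X$ and $-X$, and
$Y,\hY,\ee$ are independent. Let
$$
\Gamma=\{(s,t)\colon s\ge0,\ t\ge r,\ \hY_s=\underline{\hY}_s=Y_t=\underline Y_t\}.
$$
For $s\le\ee$ and $t\ge r$, the interval $[\ee-s,\ee+t]$ is a loop exactly when $(s,t)\in\Gamma$.

Two points of $\Gamma$ that are not comparable coordinatewise have the same level. Thus $\Gamma$ is
closed under coordinatewise minima. It is also closed under decreasing limits. If it is non-empty, it
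therefore has a least element $(s_0,t_0)$, and $\cE=\{\Gamma\ne\emptyset,\ s_0<\ee\}$ a.s. The event
$\{s_0\le s,\ t_0\le t\}$ is determined by $\hY$ on $[0,s]$ and $Y$ on $[0,t]$. Approximating
$(s_0,t_0)$ from above by dyadic points, we see that the strong Markov property holds at this pair of
times. So, given $\cE$ and the stopped paths, the triple
$$
(\hY_{s_0+\cdot}-\hY_{s_0},\ Y_{t_0+\cdot}-Y_{t_0},\ \ee-s_0)
$$
has the law of $(\hY,Y,\ee)$. Let $X'$ be the path $X$ with the loop $[\ee-s_0,\ee+t_0]$ cut out, let
$\ee'=\ee-s_0$, and let $y=X'_{\ee'}$ be the level of this loop. We have shown that, given $\cE$, the
pair $(X',\ee')$ has the law of $(X,\ee)$ and is independent of the stopped paths.

\emph{Case} (H1). By (\ref{eq:nodrift}) the subordinator of Proposition \ref{prop:law} has no drift, so
$\cZ_\delta$ converges in law to a set of Lebesgue measure zero. Hence the probability that
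$[\ee-\eta,\ee+\eta]$ lies in a $\delta$-loop tends to $1$ when $\delta\to0$ and then $\eta\to0$. Almost
surely $X<X_\ee$ on some subinterval of $(\ee,\ee+\eta)$. By (\ref{eq:mesh}), with probability tending
to $1$ the time $\ee$ is therefore interior to a $\delta$-loop at a level below $X_\ee$. Given $\cE$,
the same holds for $(X',\ee')$. The piece that was cut out stays in $[y,\infty)$, so putting it back
produces a $\delta$-loop of $X$ containing $[\ee,\ee+r]$. This proves (\ref{eq:cover}).

\emph{Case} (H2). Suppose that $d<0$. The running infimum of $\hY$ is a step process with values
$0>-y_1>-y_2>\dots$. The $y_i$ are independent of $Y$, and their laws have no atoms because they are
reached by jumps. Since $Y$ becomes negative immediately, on $\cE$ we have $Y_{t_0}=-y_i$ for some $i$,
and a.s.\ $\underline Y_r\ne-y_i$. Hence $X$ stays at a positive distance above $y$ during
$[\ee',\ee+r]$.

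For $0<\eta<y_i$, the conditional probability given $\hY$ that $Y$ passes continuously through $-y_i$
but not through $-y_i+\eta$ is $\chi(y_i)-\chi(y_i-\eta)\chi(\eta)$. This tends to $0$ with $\eta$. Let
$t_\eta$ be the first time after $\ee'$ at which $X\le y+\eta$. It follows that
$$
\PP(t_\eta>\ee+r,\ X_{t_\eta}=y+\eta\mid\cE)\to1,\qquad\eta\to0 .
$$
The event here depends only on $\eta$ and the stopped paths. By independence we may replace $\eta$ by a
function of $(X',\ee')$ that tends to $0$ in probability and is positive with probability tending to $1$.

Let $y+\eta$ be the last lattice point visited by $X'$ before $\ee'$. This choice is allowed by
(\ref{eq:mesh}), and because $d<0$ forces $X'>y$ just before $\ee'$. With probability tending to $1$,
the interval from this visit to $t_\eta$ is a $\delta$-loop containing $[\ee,\ee+r]$.

If $d>0$, the two sides exchange their roles. By (\ref{eq:noreturn}), $t_0$ is a jump time of the step
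process $\underline Y$, so $X$ stays at a positive distance above $y$ during $[\ee,\ee+t_0)$. We take for
$y+\eta$ the first lattice point visited by $X'$ after $\ee'$. The same estimate shows that, with
probability tending to $1$, $\hY$ passes the corresponding level continuously. This gives the left
endpoint of the required $\delta$-loop, and (\ref{eq:cover}) is proved.

By (\ref{eq:cover}), every sequence $\delta\to0$ has a subsequence along which the following holds a.s.
For almost every $t$ and every rational $r>0$, if $[t,t+r]$ is contained in a loop, then $(t,t+r)$ is
eventually disjoint from $\cZ_\delta$. So all cluster points of $\cZ_\delta$ lie in $\cZ$. Together with
the first part, this gives $\cZ_\delta\to\cZ$ in probability. Finally, along a subsequence converging
a.s., each gap of $\cZ$ is a limit of gaps of $\cZ_\delta$. Its closure is a loop by the first part.
\end{proof}

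\section{Factorization of $\tau$ and applications}
We can now prove the decomposition announced in the introduction.

\begin{thm}\label{thm:main}
Let $X$ be a L\'evy process on $\RR$ that hits points and is not compound Poisson. Then $\cZ$ is a.s.\ the
closed range of a subordinator $\sigma$ with Laplace exponent $\Phi(q)=\int_0^qdp/C(p)$. This
subordinator is a measurable function of $\cZ$ and is independent of the process $\xi_m=X_{\sigma_m}$,
$m\ge0$.

Let $x>0$ and $M=\inf\{m\ge0\colon\xi_m\le0\}$. Then $\PP^x$-a.s.\ $\tau=\sigma_M$, and
$(\underline X_{\tau-},X_{\tau-},X_\tau)=(\underline\xi_{M-},\xi_{M-},\xi_M)$ on $\{\tau<\infty\}$.
Consequently, for $t>0$ and every bounded measurable functional $F$,
\begin{equation}\label{eq:main}
\EE^x\bigl[e^{-\Phi^{-1}(t)\tau}F(\xi)\bigr]=\EE^x\bigl[e^{-tM}F(\xi)\bigr].
\end{equation}
\end{thm}

\noindent{\bf Remark.} For standard Brownian motion $\Phi(q)=\sqrt{2q}$, $\cZ$ is the set of times spent
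at the running infimum, and $\xi_m=x-m$. The theorem covers all stable processes with $\alpha>1$, the
asymmetric Cauchy processes, and the stable processes with $\alpha<1$ and non-zero drift. The only stable
processes left out are the strictly stable ones with $\alpha\le1$, for which Theorem \ref{thm:opt} shows
that no such decomposition exists.

\begin{proof}
For the first part we may take $X_0=0$. A strictly increasing subordinator with known exponent is a Borel
function $J$ of its closed range. Indeed, its inverse is recovered from the Lebesgue measure of the range
if the drift is positive, and by counting small gaps otherwise. The closed range depends continuously on
an unbounded nondecreasing path in the Skorokhod space. So Propositions \ref{prop:law} and
\ref{prop:set} show that $\sigma=J(\cZ)$ is a subordinator with exponent $\Phi$ and closed range $\cZ$,
and that
$$
(\cZ,\sigma^\delta_m)\to(\cZ,J(\cZ)_m)\quad\text{in law, for every } m .
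$$
The first coordinate does not depend on $\delta$. Approximating $J(\cZ)_m$ in probability by continuous
functions of $\cZ$, we deduce that $\sigma^\delta_m\to\sigma_m$ in probability. Then also
$\tilde\sigma^\delta_m\to\sigma_m$ in probability.

The process $X$ has countably many jumps and $\sigma$ is strictly increasing. By Fubini's theorem, for
almost every $m$ the process $X$ is a.s.\ continuous at $\sigma_m$. For these $m$ we have
$X_{\sigma^\delta_m}\to\xi_m$ in probability. By Lemma \ref{lem:walk}, the process $\tilde\sigma^\delta$ is
independent of the process $X_{\sigma^\delta_m}=S_{k_{[m/\delta]}}$. Independence passes to the limit, and
by right-continuity $\sigma$ and $\xi$ are independent.

By Proposition \ref{prop:set}, $X\ge\xi_m$ on $[\sigma_{m-},\sigma_m]$ for every $m$. Hence
$\underline X_{\sigma_m}=\underline\xi_m$ and $\sigma_{M-}\le\tau\le\sigma_M$. As $M$ is independent of
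$\sigma$, the subordinator is a.s.\ continuous at $M$ on $\{M<\infty\}$. This gives $\tau=\sigma_M$ and
the equality of the two triples. Conditioning on $\xi$ gives (\ref{eq:main}).
\end{proof}

\subsection{Optimality of the exponent $\Phi$}
Let $\Theta$ be the Laplace exponent of a non-zero subordinator without killing. We call $\Theta$
\emph{admissible for} $X$ if for every $x>0$ there is a measure $\mu_x$ on
$[0,\infty)\times(-\infty,0]$ such that
\begin{equation}\label{eq:adm}
\EE^x[e^{-q\tau};X_\tau\in B]=\int_{[0,\infty)}e^{-\Theta(q)m}\mu_x(dm,B)
\end{equation}
for all $q>0$ and Borel sets $B$. If $X$ does not hit points, we put $\Phi(q)=q$.

\begin{thm}\label{thm:opt}
Let $X$ be a L\'evy process on $\RR$ that is not compound Poisson. The following are equivalent.

(i) $\Phi=f\circ\Theta$ for a Bernstein function $f$.

(ii) $\Theta$ is admissible for $X$ and for $-X$.

\noindent If $0$ is regular for $(-\infty,0)$, they are also equivalent to

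(iii) $\Theta$ is admissible for $X$.

\noindent If $X$ does not hit points, (i) holds only for linear $\Theta$.
\end{thm}
\begin{proof}
The function $\Phi$ is the same for $X$ and $-X$. It is admissible by Theorem \ref{thm:main}, or trivially
when $\Phi(q)=q$. Since $t\mapsto e^{-mf(t)}$ is a Laplace transform, (i) implies (ii) and (iii). The last
assertion holds because $f$ and $\Theta$ are both concave.

Assume (ii), or assume (iii) and regularity. Then $\Theta$ is admissible for a process that exits with
positive probability. Letting $q\to\infty$ in (\ref{eq:adm}) shows that $\Theta$ is unbounded, so
$g=\Theta^{-1}$ is defined on $(0,\infty)$.

Call a nonnegative function on $(0,\infty)^2$ Bernstein if both its partial derivatives are completely
monotone in the two variables. This class is closed under pointwise limits, and the reciprocal of a
positive Bernstein function is completely monotone (see \cite[Chapter 4]{Bo}). We first prove that
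\begin{equation}\label{eq:bern}
K(t,\theta):=\hkappa(g(t),\theta)\quad\text{is a Bernstein function.}
\end{equation}
The Pecherskii--Rogozin identity (see \cite[Theorem 3.5]{GM}) and Fristedt's formula
\cite[Corollary VI.10]{Be} give
\begin{align}
\frac{\hkappa(q,\theta)}{\hkappa(q,\theta+\lambda)}
&=1-\int_0^\infty\lambda e^{-\lambda x}\,\EE^x\bigl[e^{-q\tau-\theta(x-X_\tau)}\bigr]dx,\label{eq:PR}\\
\partial_q\log\hkappa(q,\theta)&=\int_{(-\infty,0)}e^{\theta y}\,U_q(dy).\label{eq:Fr}
\end{align}
By (\ref{eq:adm}), the right side of (\ref{eq:PR}) at $q=g(t)$ is a Bernstein function of $(t,\theta)$.
By (\ref{eq:Fr}) and concavity in $\theta$, we have
$\hkappa(q,\theta+\lambda)/\hkappa(1,\lambda)\to1$ as $\lambda\to\infty$. Multiplying (\ref{eq:PR}) by
$\hkappa(1,\lambda)$ and letting $\lambda\to\infty$ proves (\ref{eq:bern}).

It follows that $\partial_tK/K$ is completely monotone, so it is the Laplace transform of a measure on
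the quadrant. By (\ref{eq:Fr}) and uniqueness of the transform in $\theta$,
\begin{equation}\label{eq:cm}
t\mapsto g'(t)\,U_{g(t)}(B)\quad\text{is completely monotone}
\end{equation}
for every Borel set $B\subset(-\infty,0)$. Under (ii), the function $\kappa(g(t),\theta)$ is Bernstein too,
and then (\ref{eq:cm}) holds for all Borel sets $B\subset\RR$.

The same is true under (iii) and regularity if $X$ does not hit points. In that case $X$ does not creep
and spends no time at its supremum, so the ascending ladder process has no drift. Let $\Pi$ be the L\'evy
measure of $X$ and $\widehat V$ the measure with Laplace transform $1/\hkappa$. In the absence of creeping,
the L\'evy measure of the ascending ladder process equals
$\int_{v\ge0}\widehat V(ds,dv)\Pi(v+dy)$ on $s,y\ge0$. This is the form of Vigon's equation proved in
\cite{DK} and \cite[Theorem 3.4]{GM}. Let $W$ be the measure with Laplace transform $1/K$. Then
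$\widehat V(ds,dv)=\int_{m\ge0}\PP(\sigma'_m\in ds)W(dm,dv)$, where $\sigma'$ has exponent $\Theta$. Hence
$$
\kappa(g(t),\theta)=\kappa(0,0)+\int W(dm,dv)\int_{y\ge0}(1-e^{-tm-\theta y})\,\Pi(v+dy),
$$
which is a Bernstein function.

It is now enough to find sets $B_\eta$ satisfying (\ref{eq:cm}) such that
\begin{equation}\label{eq:ratio}
\frac{U_q(B_\eta)}{U_1(B_\eta)}\to\frac{\Phi'(q)}{\Phi'(1)},\qquad\eta\to0 .
\end{equation}
Indeed, $(\Phi\circ g)'$ is then completely monotone, which is (i).

If $X$ hits points, take $B_\eta=(-\eta,0)$ or $B_\eta=(0,\eta)$ on the side given by (\ref{eq:side}),
choosing the left side in the regular case. Then (\ref{eq:ratio}) follows from (\ref{eq:res}).

If $X$ does not hit points, take $B_\eta=[-\eta,\eta]$. The set $B_\eta-y$ is a union of two closed
intervals of length $\eta$. The strong Markov property at their entrance times gives
$U_1(B_\eta-y)\le2\,U_1(B_\eta)\,\EE^0e^{-T}$, where $T$ is the entrance time of $B_\eta-y$. By
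quasi-left-continuity, $\EE^0e^{-T}\to h_1(-y)=0$ for $y\ne0$. Thus $(U_1*U_q)(B_\eta)=o(U_1(B_\eta))$,
and (\ref{eq:ratio}) follows from $U_q=U_1+(1-q)U_1*U_q$.
\end{proof}

\noindent{\bf Remark.} Regularity cannot be dropped in (iii). Let $X$ have drift $1$ and negative standard
exponential jumps at rate $1$, and put $w=1/(1+\Phi(q))$. The classical ruin formula reads
$\EE^x[e^{-q\tau};-X_\tau\in dy]=we^{-(1-w)x}e^{-y}dy$. So $\Theta=\log(1+\Phi)$ is admissible for $X$,
although $\Phi=e^\Theta-1$.

\subsection{Application to strictly stable processes}
For a strictly stable process with $1<\alpha<2$, the integral in (H1) gives
$$
\Phi(q)=c\,q^{1/\alpha},\qquad c=\frac{\sin(\pi\rho)}{\sin(\pi/\alpha)} .
$$
Put $\Lambda=cM$, and let $n(\eta)$ be the number of gaps of $\cZ$ in $[0,\tau]$ that are longer than
$\eta$.

\begin{cor}\label{cor:stable}
Let $X$ be strictly $\alpha$-stable with negative jumps, $1<\alpha<2$, and let $X_0=1$.

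(i) Almost surely
$$
\Lambda=\Gamma(1-1/\alpha)\lim_{\eta\to0}\eta^{1/\alpha}n(\eta),\qquad \tau=\Lambda^\alpha\times N,
$$
where $N$ is independent of $\xi$ and $\EE e^{-qN}=e^{-q^{1/\alpha}}$. The Laplace transform of $\Lambda$ is
the right side of (\ref{eq:GJ}).

(ii) Given $\underline X_{\tau-}=z$, $X_{\tau-}=y$ and $X_\tau$, the variable $\Lambda$ has the law of
$(1-z)\widehat D+(y-z)D$, with $D$ and $\widehat D$ independent. Here $D=1$ if $\alpha\rho=1$, and otherwise
\begin{equation}\label{eq:D}
\PP(D<s)=\frac{\sin(\alpha\rho\pi)}{\pi}\int_0^s
\frac{(s-x)^{\alpha\rho-1}x^\alpha\,\hkappa(1,x)}{x^{2\alpha}+2x^\alpha\cos(\alpha\rho\pi)+1}\,dx .
\end{equation}
The law of $\widehat D$ is given by (\ref{eq:D}) with $1-\rho$ and $\kappa$ in place of $\rho$ and $\hkappa$.
\end{cor}
\begin{proof}
The L\'evy measure of $\sigma$ has tail $c\,\eta^{-1/\alpha}/\Gamma(1-1/\alpha)$. The limit in (i) is thus
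the law of large numbers for a Poisson process. The remaining statements of (i) follow from
$\tau=\sigma_M$, the scaling of $\sigma$, and (\ref{eq:main}).

Put $\beta=\alpha\rho$. By (\ref{eq:bern}) applied to $-X$, the function $1/\kappa(t^\alpha,\theta)$ is the
Laplace transform of a measure on the quadrant. This function is homogeneous of degree $-\beta$. It equals
$\theta^{-\beta}$ at $t=0$, because $\kappa(1,\theta)=\theta^\beta\kappa(1,1/\theta)$ (see \cite{GJ}). The
measure is therefore $\PP(yD\in dm)\,y^{\beta-1}dy/\Gamma(\beta)$ for some random variable $D\ge0$. In other
words,
\begin{equation}\label{eq:v}
\frac1{\kappa(t^\alpha,\theta)}=\int_0^\infty e^{-\theta y}v_t(y)\,dy,\qquad
v_t(y)=\frac{y^{\beta-1}}{\Gamma(\beta)}\,\EE e^{-tyD}.
\end{equation}
Define $\widehat D$ and $\widehat v_t$ in the same way from $\hkappa$. The process exits by a jump, and the
quintuple law \cite{DK} gives, for $w<0<z<\min(1,y)$,
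$$
\EE^1[e^{-t^\alpha\tau};\underline X_{\tau-}\in dz,X_{\tau-}\in dy,X_\tau\in dw]
=\widehat v_t(1-z)\,v_t(y-z)\,dz\,dy\,\Pi(dw-y).
$$
By (\ref{eq:main}) we may replace $e^{-t^\alpha\tau}$ by $e^{-t\Lambda}$. Dividing by the same expression at
$t=0$ gives the stated form of the conditional law.

By (\ref{eq:v}), $1/\kappa(1,\theta)=\EE(D+\theta)^{-\beta}$. If $\beta=1$, then $\kappa(1,\theta)=1+\theta$
and $D=1$. If $\beta<1$, then
$$
\frac1{\kappa(1,\theta)}=\int_0^\infty\frac{l(x)}{x+\theta}\,dx,\qquad
l(x)=\frac{\sin(\beta\pi)}{\pi}\,\EE[(x-D)^{-\beta};D<x],
$$
and Euler's beta integral gives $\int_0^s(s-x)^{\beta-1}l(x)\,dx=\PP(D<s)$. By \cite[Proposition 1]{GJ}, the
same Stieltjes transform has the density
$$
\frac{\sin(\beta\pi)}{\pi}\,\frac{x^\alpha\hkappa(1,x)}{x^{2\alpha}+2x^\alpha\cos(\beta\pi)+1}.
$$
Uniqueness of the Stieltjes transform gives (\ref{eq:D}).
\end{proof}

By Theorem \ref{thm:opt}, the exponent $\max(1,\alpha)$ is the best possible for the pair $(\tau,X_\tau)$.
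For $\tau$ alone it can be raised, even when $\alpha\le1$. We deduce this from the product formula of
Letemplier and Simon.

\begin{prop}\label{prop:exp}
Let $X$ be strictly $\alpha$-stable with negative jumps, $0<\alpha<2$ and $0<\rho<1$. Then
$\gamma=1+\alpha\rho>\max(1,\alpha)$, and $t\mapsto\EE^1e^{-t^\gamma\tau}$ is the Laplace transform of a
positive random variable.
\end{prop}
\begin{proof}
Negative jumps mean that $\alpha(1-\rho)<1$, which is $\gamma>\alpha$. The function
$$
F(y)=\frac{e^{\alpha\rho y}-1}{1-e^{-y}}=\frac{e^{\alpha\rho y}-1}{y}\cdot\frac{y}{1-e^{-y}}
$$
is increasing on $(0,\infty)$. By part (b)(i) of the Theorem in \cite{LS} with $q=0$, and by Section 2.1 of
that paper, $\log\tau$ is infinitely divisible and its L\'evy density on $(0,\infty)$ is
$$
\frac{e^{-(1-\rho)x}(1-e^{-\rho x})}{x(1-e^{-x})(1-e^{-x/\alpha})}=\frac{F(x/\alpha)}{x(e^x-1)} .
$$
Let $\EE e^{-qN}=e^{-q^{1/\gamma}}$, so that $\EE N^s=\Gamma(1-\gamma s)/\Gamma(1-s)$ for $s<1/\gamma$. By
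Malmst\'en's formula, $\log N$ is infinitely divisible without Gaussian part, and its L\'evy measure is
carried by $(0,\infty)$ with density
$$
\frac1x\left(\frac1{e^{x/\gamma}-1}-\frac1{e^x-1}\right)=\frac{F(x/\gamma)}{x(e^x-1)} .
$$
Since $F(x/\gamma)\le F(x/\alpha)$, we have $\tau\stackrel{d}{=}Q\times N$ for an independent positive
variable $Q$. Hence $\EE^1e^{-t^\gamma\tau}=\EE e^{-tQ^{1/\gamma}}$.
\end{proof}

\noindent{\bf Remark.} No exponent above $1/(1-\rho)$ is possible in Proposition \ref{prop:exp}, because
$\PP^1(\tau>s)$ is of order $s^{-(1-\rho)}$ \cite{Bi}. We do not determine the best exponent between
$1+\alpha\rho$ and $1/(1-\rho)$ for the law of $\tau$ alone.

\end{document}
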